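\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Clocks}{\mathcal{C}}
\newcommand{\Params}{\mathcal{P}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\EG}{\mathsf{EG}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NEXPTIME}{\mathsf{NEXPTIME}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\TOWER}{\mathsf{TOWER}}
\newcommand{\TCTL}[1]{\ensuremath{(#1)}\textup{-TCTL}}
\newcommand{\Games}[1]{\ensuremath{(#1)}\textup{-\textsc{Games}}}
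\newcommand{\loc}[1]{\mathsf{#1}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\Pre}{\mathrm{Pre}^*}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Less}{\mathrm{Less}}
\newcommand{\Now}{\mathrm{Now}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\ul}{\underline}
\renewcommand{\phi}{\varphi}
\newcommand{\decproblem}[3]{\begin{center}\fbox{\begin{tabular}{rp{10.5cm}}
\multicolumn{2}{l}{#1}\\\hline
\textbf{Input:}&#2\\ \textbf{Question:}&#3\end{tabular}}\end{center}}

\begin{document}

\title[Parametric Timed Games and Parametric TCTL]{The Complexity of Parametric Timed Games\\ and Parametric TCTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider controller synthesis and branching-time model checking for timed automata with integer parameters. Already reachability is undecidable, except when there is at most one parametric clock, or there are two parametric clocks and one parameter. We settle games and TCTL in both remaining cases, in dense time and with any number of non-parametric clocks. With two parametric clocks and one parameter, TCTL model checking is decidable and $\TOWER$-complete, whereas reachability games are undecidable. The decision procedure shows that the moves between two clock resets become regular once a clock value may be measured from either end of its range. The two lower bounds use the clocks to split a number into two summands. With one parametric clock and arbitrarily many parameters, both TCTL model checking and parity games are $\EXPSPACE$-complete. In all decidable cases, the set of good parameter values is effectively semilinear. This completes the classification of both problems by the numbers of parametric clocks and parameters.
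\end{abstract}

\maketitle

\section{Introduction}

Parametric timed automata (PTA) describe real-time systems whose timing constants have not been fixed yet~\cite{AHV93}. A clock may be compared with a parameter, and one looks for parameter values under which the system behaves correctly. What can be decided depends on the number of \emph{parametric clocks}, i.e., of clocks that are compared with a parameter (cf.\ the survey~\cite{And19}). For reachability and integer parameters, the border is now known. The problem is $\NEXPTIME$-complete with one parametric clock~\cite{BO17,BBLS15}. With two parametric clocks and one parameter, it is decidable~\cite{BO17} and $\EXPSPACE$-complete~\cite{GH21} in discrete time. It is undecidable with three parametric clocks and one parameter~\cite{BBLS15} and, by a recent theorem of Tan and Wang, with two clocks and two parameters~\cite{TW26}.

In this paper, we determine the border for two other central problems of real-time verification. One is model checking against the branching-time logic TCTL~\cite{ACD93,HNSY94}. The other is controller synthesis, which amounts to solving a timed game~\cite{MPS95,CDFLL05}. Both contain reachability, so only the two decidable classes above are in question. Decidability of reachability need not carry over to richer properties: model checking against MTL is undecidable with a single clock and a single parameter~\cite{Qua14}.

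Bruy\`ere and Raskin~\cite{BR07} studied discrete-time automata with one parametric clock against TCTL with parametric time bounds. They proved decidability when these bounds do not use equality, and undecidability in general. For parametric timed games, there are decidable subclasses that restrict the use or the range of the parameters~\cite{JLR19}, as well as semi-algorithms~\cite{DFPP24}. Our starting point is the work of Bollig, Quaas, and Sangnier on flat freeze LTL~\cite{BQS19}. They translate one-counter automata with parameterized tests into alternating two-way automata that read the parameter values, and they apply this to reachability with one parametric clock. They suggest that the method should extend to one-counter games, and they ask for a description of all good parameter values. To our knowledge, decidability of timed games was open in both classes, and so was decidability of TCTL with two parametric clocks and one parameter.

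Our main contribution concerns two parametric clocks and one parameter $p$. We prove that TCTL model checking is decidable but $\TOWER$-complete, and that games are undecidable. The difference from reachability has a simple explanation. Let the clock values $(0,p-n)$ represent the number $n$. Waiting $a$ time units splits $n$ into $a$ and $n-a$, and the next reset decides which summand is kept. A single run follows one summand. A TCTL formula can inspect both, to a depth that is bounded by the formula. In a game, both can be challenged to any depth.

For the decision procedure, we keep the viewpoint of~\cite{BQS19} and treat sets of configurations as word languages, uniformly in $p$. The obstacle is that two clocks can compute the reflection $n\mapsto p-n$, which is not a regular relation. We remove it by passing to a double cover of the configuration graph. For the lower bound, we show that a constant number of nested modalities turns a formula for a number $m$ into one for a number of size at least $2^m$. For games, unbounded splitting simulates conjunctive grammars over one letter, whose emptiness problem is undecidable by a theorem of Je\.z and Okhotin~\cite{JO10}. Finally, we show that both problems are $\EXPSPACE$-complete with one parametric clock. This last part combines our counter abstraction with known techniques.

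\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prel} introduces the problems and states the results. In Section~\ref{sec:regions}, we replace parametric clocks by counters. Sections~\ref{sec:tctl} and~\ref{sec:games} treat TCTL and games for two parametric clocks, and Section~\ref{sec:one} deals with one parametric clock. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Parametric Timed Automata}

A \emph{guard} over clocks $\Clocks$ and parameters $\Params$ is a conjunction of comparisons $c\bowtie d$, where $c\in\Clocks$, $d\in\N\cup\Params$, and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Constants are written in binary.

\begin{defi}
A \emph{PTA} is a tuple $\T=(\mathit{Loc},\Clocks,\Params,\ell_{\mathsf{in}},\Delta)$ consisting of finite sets of locations, clocks, and parameters, an initial location, and a finite set of \emph{transitions} $(\ell,g,\lambda,\ell')$, where $\ell,\ell'\in\mathit{Loc}$, $g$ is a guard, and $\lambda\subseteq\Clocks$.
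\end{defi}

Fix an \emph{instantiation} $\gamma:\Params\to\N$. We often write $p$ for $\gamma(p)$. A \emph{configuration} is a pair $(\ell,\nu)$ with $\nu:\Clocks\to\mathbb{R}_{\ge0}$. Initially, the location is $\ell_{\mathsf{in}}$ and all clocks are $0$. A \emph{move} $(d,e)$ consists of a delay $d\in\mathbb{R}_{\ge0}$ and some $e\in\Delta\cup\{\bot\}$. The move $(d,\bot)$ is always legal and leads from $(\ell,\nu)$ to $(\ell,\nu+d)$. For $e=(\ell,g,\lambda,\ell')$, the move is legal in $(\ell,\nu)$ if $\nu+d$ satisfies $g$. It then leads to $\ell'$ and to the valuation obtained from $\nu+d$ by resetting the clocks in $\lambda$ to $0$.

A \emph{run} is an infinite sequence of legal moves $(d_i,e_i)$ from $(\ell_i,\nu_i)$ to $(\ell_{i+1},\nu_{i+1})$. It is \emph{divergent} if $\sum_i d_i=\infty$. Its \emph{positions} are the pairs $(i,d)$ with $0\le d\le d_i$, ordered lexicographically, and position $(i,d)$ carries the configuration $(\ell_i,\nu_i+d)$. As in~\cite{BQS19}, there are no location invariants. Hence, every finite sequence of legal moves extends to a divergent run.

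\subsection{TCTL and Timed Games}

\begin{defi}[TCTL]
Formulas are given by the grammar
\[
\phi ::= \ell \mid g \mid \neg\phi \mid \phi\wedge\phi \mid z.\phi \mid \E(\phi\U\phi)\mid \A(\phi\U\phi)
\]
where $\ell$ is a location, $z$ is a \emph{formula clock} (a clock not used by $\T$), and $g$ is a guard that may mention all clocks and parameters.
\end{defi}

Configurations also assign values to formula clocks. The freeze quantifier $z.\phi$ evaluates $\phi$ after resetting $z$. The quantifiers $\E$ and $\A$ range over the divergent runs from the current configuration. Following~\cite{HNSY94}, a run satisfies $\phi\U\psi$ if some position satisfies $\psi$ and all earlier positions satisfy $\phi\vee\psi$. We let $\Sol(\T,\phi)$ be the set of instantiations under which the initial configuration satisfies $\phi$. A clock is \emph{parametric} if it is compared with a parameter in $\T$ or in $\phi$.

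\decproblem{\TCTL{m,k}}{A PTA $\T$ and a formula $\phi$ that have, together, at most $m$ parametric clocks and at most $k$ parameters}{Is $\Sol(\T,\phi)\neq\emptyset$?}

We write $k=*$ if the number of parameters is unrestricted. The number of non-parametric clocks is never restricted.

\begin{exa}
With the usual abbreviations, $\mathsf{AG}(\loc{req}\to z.\mathsf{EF}(\loc{ack}\wedge z=p))$ says that every request can be acknowledged after exactly $p$ time units. If $\T$ has one parametric clock and no parameter other than $p$, this is an instance of \TCTL{2,1}. Since $z$ can be reused, the same holds for arbitrary nestings of time bounds ${\bowtie}\,p$, including equality.
\end{exa}

\begin{defi}[Timed game]
A \emph{parametric timed game} $\mathcal{G}$ consists of a PTA, a partition $\Delta=\Delta_\exists\uplus\Delta_\forall$ of its transitions between Eve and Adam, and an objective. In each \emph{round}, Eve proposes a legal move $(d,e)$ with $e\in\Delta_\exists\cup\{\bot\}$. Adam either accepts it or replaces it by a legal move $(d',e')$ with $d'\le d$ and $e'\in\Delta_\forall$. The \emph{observation} of the round records the location reached, the player whose move was executed, and whether the integer part of the total elapsed time has increased. The \emph{objective} is a deterministic parity automaton, and Eve wins a play if this automaton accepts its sequence of observations.
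\end{defi}

These are the usual rules for timed control~\cite{MPS95,CDFLL05}, with Eve as the controller. Our objectives can also express conditions on time divergence like those of~\cite{AFHMS03}. In a \emph{reachability game}, the objective is just to visit a location $\loc{goal}$. Let $\Sol(\mathcal{G})$ be the set of instantiations under which Eve has a winning strategy from the initial configuration.

\decproblem{\Games{m,k}}{A parametric timed game $\mathcal{G}$ with at most $m$ parametric clocks and at most $k$ parameters}{Is $\Sol(\mathcal{G})\neq\emptyset$?}

Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. The class $\TOWER$ consists of the problems decidable in time $\tow(f(n))$ for an elementary function $f$. Completeness for it refers to elementary reductions~\cite{Sch16}. We can now state our results, which Table~\ref{table:results} places next to the known ones.

\begin{thm}\label{thm:main}\leavevmode
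\begin{enumerate}
\item \TCTL{2,1} is $\TOWER$-complete.
\item \Games{2,1} is undecidable, even for reachability games with two clocks in total.
\item \TCTL{1,*} and \Games{1,*} are $\EXPSPACE$-complete. Hardness holds with one parameter.
\end{enumerate}
In cases (1) and (3), the set $\Sol$ is effectively semilinear.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{cccc}
\toprule
$(m,k)$ & Reachability & TCTL & Games\\
\midrule
$(1,*)$ & $\NEXPTIME$-complete & $\EXPSPACE$-complete & $\EXPSPACE$-complete\\
 & \cite{BO17,BBLS15} & \textbf{Section~\ref{sec:one}} & \textbf{Section~\ref{sec:one}}\\
\midrule
$(2,1)$ & $\EXPSPACE$-complete & $\TOWER$-complete & undecidable\\
 & (discrete time) \cite{GH21} & \textbf{Section~\ref{sec:tctl}} & \textbf{Section~\ref{sec:games}}\\
\midrule
$(2,2)$, $(3,1)$ & \multicolumn{3}{c}{undecidable \cite{TW26,BBLS15}}\\
\bottomrule
\end{tabular}
\medskip
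\caption{Known and new results for $m$ parametric clocks and $k$ parameters\label{table:results}}
\end{table}

\section{From Parametric Clocks to Counters}\label{sec:regions}

We need a variant of the region construction~\cite{AD94} in which all counters advance together. Extend configurations by the total elapsed time $t$. For each clock $c$, put
\[
\theta=\mathrm{frac}(t),\qquad \theta_c=\mathrm{frac}(t-\nu(c)),\qquad n_c=\lfloor t\rfloor-\lfloor t-\nu(c)\rfloor .
\]
A \emph{tick} occurs whenever $\lfloor t\rfloor$ increases. Thus, $n_c$ counts the ticks since the last reset of $c$. Let $\kappa$ be the largest constant of the instance. The \emph{control state} $s$ of a configuration consists of its location, the order type of the numbers $0,\theta,(\theta_c)_c$, and the numbers $\min(n_c,\kappa+1)$. There are exponentially many control states. The \emph{region} of the configuration consists of $s$ and the exact values $n_c$ for the parametric clocks. We call these values the \emph{counters}.

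\begin{lem}\label{lem:regions}\leavevmode
\begin{enumerate}
\item The truth of a guard of the instance depends only on the control state and on how the counters compare with the parameters.
\item Resetting a set of clocks sets their counters to $0$, and the new control state depends only on the old one.
\item As time passes, a configuration in region $r$ runs through regions $r,\suc(r),\suc^2(r),\ldots$ A step from $r$ to $\suc(r)$ is either a tick, which increments all counters, or it leaves them unchanged. The kind of step and the new control state depend only on the old control state.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu(c)=n_c+\theta-\theta_c$ and $|\theta-\theta_c|<1$. Hence, $\nu(c)$ compares with an integer $d$ as $(n_c,\theta)$ compares lexicographically with $(d,\theta_c)$. This gives (1). A reset sets $n_c$ to $0$ and $\theta_c$ to $\theta$, which gives (2). While time passes, the $\theta_c$ stay fixed. If $\theta$ equals $0$ or some $\theta_c$, it next enters the open interval just above that point. Otherwise, it next reaches the least $\theta_c$ above it. If there is none, it returns to $0$ and all $n_c$ are incremented. This gives (3).
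\end{proof}

The \emph{region graph} has a step from $r$ to $\suc(r)$ and a step for each transition enabled in $r$. Let $\EG\,\phi$ hold in a region if some infinite path from it has infinitely many ticks and visits only regions satisfying $\phi$.

\begin{lem}[cf.~\cite{ACD93}]\label{lem:ctl}
For each instantiation, the truth of a subformula depends only on the region. Moreover, $\E(\phi\U\psi)$ holds iff a finite path leads through $\phi$-regions to a $\psi$-region, and
\[
\A(\phi\U\psi)\ \equiv\ \neg\E(\neg\psi\U(\neg\phi\wedge\neg\psi))\wedge\neg\EG\,\neg\psi .
\]
\end{lem}

\begin{proof}
We use induction. Atoms and the freeze quantifier are covered by Lemma~\ref{lem:regions}. By the same lemma, the positions of a divergent run trace a path with infinitely many ticks. Conversely, each such path is traced by a divergent run from every configuration in its first region. The run satisfies $\phi\U\psi$ iff the path has a $\psi$-region and all regions before the first one satisfy $\phi$. Since every finite path extends to one with infinitely many ticks, the claims follow.
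\end{proof}

\section{\TCTL{2,1} is TOWER-complete}\label{sec:tctl}

\subsection{Upper Bound}

We compute the configurations that satisfy a subformula for all parameter values $N\ge1$ at once. In this subsection, $[0,N]$ denotes an interval of integers.

\begin{defi}
A \emph{family} assigns to every $N\ge1$ a subset of $[0,N]^k$, for a fixed $k$. It is \emph{regular} if a single formula of monadic second-order logic (MSO) defines it in all structures $([0,N],<)$.
\end{defi}

Equivalently, the words of length $N+1$ in which the positions of a tuple are marked form a regular language~\cite{Tho97}. We represent regular families by finite automata. Tuples may have further components from finite sets, in which case we require regularity for each value of these components. The \emph{gaps} of a pair $(u,v)$ with $u\le v$ are the numbers $(u,\,v-u,\,N-v)$.

\begin{lem}\label{lem:closure}
Regular families are effectively closed under
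\begin{enumerate}
\item MSO definitions, including transitive closure with additional free variables,
\item the \emph{mirror} map, which replaces every coordinate $u$ by $N-u$, and
\item permuting the three gaps, for families of pairs $(u,v)$ with $u\le v$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is immediate, and (2) is reversal of words. For (3), take a deterministic automaton with $m$ states. The unmarked letter acts on the states by a map $f$ with $f^{a}=f^{a+m!}$ for all $a\ge m$. Call two numbers equivalent if they are equal, or if both exceed $m$ and they are congruent modulo $m!$. Then, membership of a pair depends only on the classes of its gaps. Conversely, the pairs whose gaps lie in three given classes form a regular family. So the permuted family is a finite union of regular families.
\end{proof}

A \emph{synchronous system} has a finite set $S$ of states and finitely many transitions $(s,G,\mathsf{op},s')$. Here, $G$ is a regular family of pairs and $\mathsf{op}\in\{\mathsf{skip},\mathsf{tick},\mathsf{reset}_1,\mathsf{reset}_2\}$. For each $N$, its configurations are the triples $(s,i,j)\in S\times[0,N]^2$, and the transition applies if $(i,j)\in G$. The operation $\mathsf{skip}$ changes neither counter, $\mathsf{reset}_c$ sets counter $c$ to $0$, and $\mathsf{tick}$ requires $i,j<N$ and increments both. Let $\Pre(Y)$ be the family of configurations from which $Y$ is reachable. Let $\Div$ be the family of configurations that start a path with infinitely many ticks.

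\begin{prop}\label{prop:pre}
If $Y$ is regular, then so is $\Pre(Y)$. Moreover, $\Div$ is regular. Both can be computed in elementary time.
\end{prop}

As in~\cite{HOW16,BO17}, we cut paths at their resets. The pieces involve reflections, which we remove with an orientation bit. Such a bit is also used in~\cite{TW26}, where it serves to simulate interval exchanges with flips.

\begin{proof}
\emph{Paths without resets.} Call a path \emph{inner} if it has no reset, and let $\In(Y)$ be the family of configurations with an inner path to $Y$. Inner paths preserve $j-i$. On the half $i\le j$, we therefore use the coordinates $(d,j)$ with $d=j-i$. The pairs $(i,j)$ and $(d,j)$ have the gaps $(i,d,N-j)$ and $(d,i,N-j)$. By Lemma~\ref{lem:closure}(3), the change of coordinates preserves regularity in both directions.

In the new coordinates, an inner step keeps $d$ and maps $j$ to $j$ or $j+1$, subject to a regular guard. Taking the transitive closure with $d$ as a free variable shows that the relation
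\[
H(d,s,j,s',j')\ :\Longleftrightarrow\ \text{an inner path leads from $(s,j-d,j)$ to $(s',j'-d,j')$}
\]
is regular. The half $i\ge j$ is symmetric. It follows that $\In(Y)$ is regular whenever $Y$ is.

\smallskip
\emph{Segments.} Let $\langle s,c,u\rangle$ be the configuration with state $s$ in which counter $c\in\{1,2\}$ has value $u$ and the other counter is $0$. We call it an \emph{axis configuration}. A \emph{segment} starts in an axis configuration and consists of an inner path followed by one reset. Consider a segment from $\langle s,c,u\rangle$ with $k$ ticks. Before the reset, counter $c$ has value $u+k$, and the other one has value $k$. If the other counter is reset, the segment is \emph{straight} and ends in some $\langle s',c,u+k\rangle$. If counter $c$ is reset, it is \emph{turning} and ends in some $\langle s',3-c,k\rangle$.

Fix $s$, $c$, $s'$, and the kind of the segment. The family of all pairs $(u,u+k)$ that occur is regular. Indeed, for $c=2$, we have $d=u$. The family is then the union, over the appropriate reset transitions $(s'',G,\mathsf{op},s')$, of the pairs $(u,v)$ that satisfy $H(u,s,u,s'',v)$ and belong to $G$ in the new coordinates. The case $c=1$ is symmetric.

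The pair $(u,u+k)$ has the gaps $(u,k,N-u-k)$, and swapping the last two gaps yields the pair $(u,N-k)$. Hence, the family of all pairs $(u,N-k)$ that occur is regular, too. Both statements remain true if we consider only segments with $k>0$.

\smallskip
\emph{The double cover.} For turning segments, the family of pairs $(u,k)$ need not be regular, since a guard can enforce $u+k=N$. We therefore give $\langle s,c,u\rangle$ two \emph{names}, which are $(s,c,+,u)$ and $(s,c,-,N-u)$. Each segment contributes two edges to a graph on names:
\[
\begin{array}{ll}
\text{straight:} & (s,c,+,u)\to(s',c,+,u+k),\\
 & (s,c,-,N-u)\to(s',c,-,N-u-k);\\[1ex]
\text{turning:} & (s,c,+,u)\to(s',3-c,-,N-k),\\
 & (s,c,-,N-u)\to(s',3-c,+,k).
\end{array}
\]
We mark these edges if $k>0$. In both cases, the edges in the first line form a regular family, and those in the second line form its mirror image. So the edge relation and the marked edges are regular. Each segment contributes an edge from \emph{either} name of its source to a name of its target. Consequently, every sequence of segments lifts to a path from either name of its first configuration, and every path arises in this way.

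\smallskip
\emph{Conclusion.} An axis configuration lies in $\Pre(Y)$ iff its $+$-name has a path to a name of a configuration in $\In(Y)$. The latter names form a regular family by Lemma~\ref{lem:closure}(2). Hence, the family $Z_1$ of axis configurations in $\Pre(Y)$ is regular.

An inner path has at most $N$ ticks. So a path from an axis configuration with infinitely many ticks is an infinite sequence of segments. Since the graph of names is finite for each $N$, an axis configuration lies in $\Div$ iff its $+$-name can reach a cycle with a marked edge. Hence, the family $Z_2$ of axis configurations in $\Div$ is regular.

For a regular $Z$, the family $\Res(Z)$ of configurations with a reset step into $Z$ is regular. As every reset ends in an axis configuration, we obtain
\[
\Pre(Y)=\In(Y\cup\Res(Z_1))\qquad\text{and}\qquad\Div=\In(\Res(Z_2)).
\]

The construction has a fixed number of stages. Each stage takes mirror images, permutes gaps, or applies MSO definitions with a bounded number of quantifier alternations. In particular, a transitive closure needs just one block of set quantifiers. Thus, the running time is elementary.
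\end{proof}

\begin{thm}\label{thm:upper}
For an instance of \TCTL{2,1}, the set $\Sol(\T,\phi)$ is effectively ultimately periodic. The problem \TCTL{2,1} is in $\TOWER$.
\end{thm}

\begin{proof}
The value $p=0$ gives a non-parametric instance, which is solved by~\cite{ACD93}. Let $p=N\ge1$. We may assume that the region graph has exactly two counters. Represent a counter value $n$ by a flag, which tells whether $n>N$, and a number $u\in[0,N]$. If $n\le N$, we let $u=n$. Otherwise, $u$ is the element of $[1,N]$ that is congruent to $n$ modulo $N$. The flags become part of the control state. A reset clears the flag and sets $u$ to $0$. A tick first flags and resets each counter with $u=N$, and then increments both counters. The comparison of $n$ with $p$ is determined by the flag and the regular test $u=N$.

By Lemma~\ref{lem:regions}, this representation is a bisimulation that respects ticks, resets, and atomic formulas. Each step is a sequence of at most three operations under a regular guard. Inserting intermediate states yields a synchronous system that does not depend on $N$.

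We evaluate subformulas on its configurations with original states, following Lemma~\ref{lem:ctl}, and show that each defines a regular family. This is clear for atoms and Boolean connectives. For $z.\psi$, we update the control state and, if $z$ is parametric, substitute $0$ for its counter. For $\E(\psi_1\U\psi_2)$ and $\EG\,\psi_1$, we intersect the guards of all transitions leaving original states with the family of $\psi_1$. The required families are then $\Pre(Y)$, where $Y$ is the family of $\psi_2$, and $\Div$, both restricted to original states. Proposition~\ref{prop:pre} applies. The operator $\A(\psi_1\U\psi_2)$ reduces to these two cases.

Thus, the values $N$ for which the initial configuration satisfies $\phi$ form a regular unary language. Each subformula costs a fixed number of exponentials. So the running time is bounded by a tower of exponentials of height linear in the size of the input.
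\end{proof}

\begin{rem}
The proof also covers several parameters that are restricted to a line $\gamma(p)=a_pN+b_p$, with given $a_p,b_p\in\N$. Replace each flag by the number of times the counter has wrapped around, capped at $1+\max_p a_p$. For $N>\max_p b_p$, all comparisons are then regular, and the remaining values of $N$ give finitely many non-parametric instances. For discrete-time reachability with two clocks and lines $(N+b,N)$, ultimate periodicity was shown in~\cite{TW26}.
\end{rem}

\subsection{Lower Bound}\label{sec:tower}

We first prove hardness for a small language of sets of numbers, and then translate this language into TCTL.

\begin{defi}
\emph{Walk expressions} are given by $X::=\ul0\mid\ul1\mid\neg X\mid X\cap X\mid\langle W\rangle$. Here, $W$ is a finite directed graph with an initial and a final vertex, whose arcs are labeled by pairs of smaller expressions. Expressions denote subsets of $\N$, with which we identify them. We let $\ul0=\{0\}$ and $\ul1=\{1\}$, and $\neg$ is complement. An arc labeled $(A,B)$ can \emph{take} $n$ to $b$ if $n=a+b$ with $a\in A$ and $b\in B$. The set $\langle W\rangle$ contains the numbers that can be taken along some path from the initial to the final vertex.
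\end{defi}

We abbreviate $\neg(\ul0\cap\ul1)$ by $\N$. The label $(A,\N)$, written $-A$, subtracts an element of $A$. The label $(\ul0,B)$, written $B?$, is a test. We describe graphs by regular expressions over labels, and we write $\ul m$ for an expression that denotes $\{m\}$. Put
\begin{align*}
X+Y&=\langle -X;\,Y?\rangle, & \Mult(\ul m)&=\langle(-\ul m)^*;\,\ul0?\rangle,\\
\min X&=X\cap\neg(X+\ul1+\N), & \Less(\ul m)&=\neg(\ul m+\N).
\end{align*}
These denote the sumset, the multiples of $m$, the singleton of the least element of a non-empty set $X$, and the numbers below $m$.

Given $\ul m$ with $m\ge1$, let
\[
P=m+1,\qquad Q=m+2,\qquad M=PQ .
\]
We obtain $\ul P$ and $\ul Q$ by adding $\ul1$, and we put $D_P=\Mult(\ul P)$ and $D_Q=\Mult(\ul Q)$. As $P$ and $Q$ are coprime, we also obtain
\[
\ul{M-1}=\min\bigl((\ul m+D_P)\cap(\ul P+D_Q)\bigr)\qquad\text{and}\qquad\ul M=\ul{M-1}+\ul1 .
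\]

Storing data in the residues of a counter is a familiar technique~\cite{GL13,GHOW10}. The point of the next lemma is that it can be iterated here, because every definable number can be subtracted in one step.

\begin{lem}\label{lem:exp}
From $\ul m$ with $m\ge1$, one can construct an expression $\ul{m'}$ with $m'\ge2^m$ that is larger by at most a constant factor.
\end{lem}

\begin{proof}
Consider the graph
\[
\rho=\bigl((\neg D_P)?;\,-\ul1\bigr)^*;\ D_P?;\ \bigl((\neg D_Q)?;\,-\ul{M-1}\bigr)^*;\ D_Q? .
\]
Let $1\le r\le m$, and suppose that $n\equiv r\pmod P$ and $n\equiv0\pmod Q$. On $n$, the first loop runs exactly $r$ times and leaves the residue $-r$ modulo $Q$. Each iteration of the second loop increases this residue by one, so this loop must also run exactly $r$ times. The total amount subtracted is $r+r(M-1)=rM$. Thus, $\rho$ takes $n$ exactly to $n-rM$ if this number is non-negative, and it blocks otherwise. In particular, both residues are restored.

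Now let
\begin{align*}
F&=\langle\rho^*;\,\Less(\ul M)?\rangle, & J&=D_Q\cap\Less(\ul M)\cap\neg\ul0,
\end{align*}
\[
X=\Mult(\ul M)\cap(\ul M+\ul1+\N)\cap\neg\langle -J;\,(\neg F)?\rangle .
\]
Let $n>M$ be a multiple of $M$. Subtracting an element of $J$ yields precisely the numbers $n_r=(n-M)+rQ$ with $1\le r\le m$. We have $n_r\equiv r\pmod P$, $n_r\equiv0\pmod Q$, and $0<rQ<M$. Repeated subtraction of $rM$ takes $n_r$ to a number in $[0,M-1]$ iff $rM$ divides $n-M$. So this divisibility is equivalent to $n_r\in F$. Hence, $n\in X$ iff $M\cdot\lcm(1,\ldots,m)$ divides $n-M$.

It follows that $\min X$ denotes $m'=M(1+\lcm(1,\ldots,m))$. Since $\lcm(1,\ldots,m)\ge2^{m-1}$~\cite{Far09}, we have $m'\ge2^m$. The expression is a fixed template with a fixed number of occurrences of $\ul m$.
\end{proof}

\begin{lem}\label{lem:walkhard}
Non-emptiness of walk expressions is $\TOWER$-hard.
\end{lem}

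\begin{proof}
Let $L\in\TOWER$. By Minsky's simulation of Turing machines~\cite{Min67}, we can compute from a word $w$, in elementary time, a two-counter machine and a number $h$ with the following properties. If $w\in L$, then the machine has an accepting run from counter values $(0,0)$ on which both counters are at most $\tow(h)$. If $w\notin L$, it has no accepting run from $(0,0)$. Applying Lemma~\ref{lem:exp} $h$ times to $\ul1$ gives an expression $\ul m$ of size $2^{O(h)}$ with $m\ge\tow(h)$.

A number $n$ represents the counter values $(n\bmod P,\ n\bmod Q)$. Let $W$ be the control graph of the machine, with its instructions replaced as follows:
\[
\begin{array}{lll}
 & \text{first counter} & \text{second counter}\\[0.5ex]
\text{zero test} & D_P? & D_Q?\\
\text{decrement} & (\neg D_P)?;\ -((\ul1+D_P)\cap D_Q)\quad & (\neg D_Q)?;\ -(D_P\cap(\ul1+D_Q))\\
\text{increment} & -((\ul m+D_P)\cap D_Q);\ (\neg D_P)? & -(D_P\cap(\ul P+D_Q));\ (\neg D_Q)?
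\end{array}
\]
Each subtraction changes one residue by $\pm1$ and preserves the other, and the tests prevent wrapping around. So each successful walk from a multiple of $M$ describes an accepting run. Conversely, the subtracted sets are non-empty by the Chinese remainder theorem. Hence, an accepting run with counters at most $m$ can be followed from any sufficiently large multiple of $M$. Therefore, $D_P\cap D_Q\cap\langle W\rangle\neq\emptyset$ iff $w\in L$.
\end{proof}

In the reductions below, $\ell[n]$ denotes the configuration with location $\ell$ and clock values $(x,y)=(0,p-n)$, where $n$ is a real number with $0\le n\le p$. After a delay $a\le n$, the clock values are $(a,p-n+a)$. From there, we can recover either summand of $n=a+(n-a)$:
\begin{equation}\label{eq:split}
\begin{aligned}
(a,\,p-n+a)&\xrightarrow{\,x:=0\,}(0,\,p-(n-a)),\\
(a,\,p-n+a)&\xrightarrow{\,y:=0\,}(a,0)\xrightarrow{\,\text{wait until }x=p,\ x:=0\,}(0,\,p-a).
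\end{aligned}
\end{equation}

\begin{lem}\label{lem:translate}
Given a walk expression $X$, one can compute in polynomial time a PTA $\T$ with two clocks and one parameter, and a formula $\phi$, such that $\Sol(\T,\phi)=X$. The only formula clock is compared only with $0$.
\end{lem}

\begin{proof}
The locations are $\loc{home}$ (which is initial), $\loc{turn}$, $\loc{unit}$, and the vertices and arcs of all graphs in $X$. We take these graphs to be disjoint. The transitions are
\[
\loc{home}\to\loc{unit},\qquad \loc{unit}\xrightarrow{x=1,\ x:=0}\loc{unit},\qquad \loc{turn}\xrightarrow{x=p,\ x:=0}\loc{home},\qquad \loc{home}\to v_{\mathsf{in}}
\]
for each initial vertex $v_{\mathsf{in}}$, and, for each arc $e$ from $v$ to $v'$,
\[
v\to e,\qquad e\xrightarrow{x:=0}v',\qquad e\xrightarrow{x:=0}\loc{home},\qquad e\xrightarrow{y:=0}\loc{turn}.
\]
For an unguarded transition from $\ell$ to $\ell'$ and a formula $\psi$ whose truth does not depend on $z$, put
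\[
\Now(\ell,\ell',\psi)=z.\E\bigl((\ell\wedge z=0)\U(\ell'\wedge z=0\wedge\psi)\bigr).
\]
On a witnessing run, the first position outside $\ell$ must satisfy the right-hand side. So the formula holds in a configuration with location $\ell$ iff $\psi$ holds after taking the transition without delay. The formula
\[
\mathit{int}=\Now\bigl(\loc{home},\loc{unit},\E(\loc{unit}\U(\loc{unit}\wedge x=0\wedge y=p))\bigr)
\]
holds in $\loc{home}[n]$ iff $n$ is an integer.

For each subexpression $Y$, we define $\phi_Y$ such that, for all integers $0\le n\le p$,
\begin{equation}\label{eq:ih}
\loc{home}[n]\models\phi_Y\quad\text{iff}\quad n\in Y .
\end{equation}
The initial configuration is $\loc{home}[p]$, so $\phi=\phi_X$ will prove the lemma. For $\ul0$, take $y=p$. For $\ul1$, take $\E(\loc{home}\U(\loc{home}\wedge x=1\wedge y=p))$. Boolean operations are translated directly.

Consider $\langle W\rangle$. For an arc $e$ of $W$ labeled $(A,B)$, let
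\[
\chi_e=(y\le p)\wedge\Now(e,\loc{home},\phi_B)\wedge\Now\bigl(e,\loc{turn},\E(\loc{turn}\U(\loc{home}\wedge\mathit{int}\wedge\phi_A))\bigr).
\]
Let $n\in[0,p]$ be an integer and $a\ge0$ be real. By \eqref{eq:split} and induction, $\chi_e$ holds at location $e$ with clock values $(a,p-n+a)$ iff $a$ is an integer with $a\le n$, $a\in A$, and $n-a\in B$. With $v$ and $e$ ranging over the vertices and arcs of $W$, put
\[
\phi_{\langle W\rangle}=\Now\Bigl(\loc{home},v_{\mathsf{in}},\E\Bigl(\bigl(\textstyle\bigvee_v v\vee\bigvee_e(e\wedge\chi_e)\bigr)\U v_{\mathsf{fin}}\Bigr)\Bigr).
\]
It remains to verify \eqref{eq:ih} for this formula.

\begin{description}
\item[Completeness] Take a successful walk from $n$. Whenever it subtracts $a$ along an arc $e$ from $v$ to $v'$, wait $a$ time units in $v$ and pass through $e$ without delay. This gives a witnessing run.
\item[Soundness] Cut a witnessing run from $v_{\mathsf{in}}[n]$ at its first position in $v_{\mathsf{fin}}$. All earlier positions satisfy the left-hand side, so the run alternates between vertices and arcs of $W$. Suppose that it enters a vertex in configuration $v[n']$, with $n'$ an integer, and leaves the next arc $e$ after a total delay $a$. The last position in $e$ satisfies $\chi_e$. Thus, $e$ can take $n'$ to $n'-a$, and the run continues in $v'[n'-a]$. By induction along the run, we obtain a successful walk from $n$.\qedhere
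\end{description}
\end{proof}

Theorem~\ref{thm:upper} and Lemmas~\ref{lem:walkhard} and~\ref{lem:translate} prove Theorem~\ref{thm:main}(1).

\section{\Games{2,1} is Undecidable}\label{sec:games}

In a game, Eve can choose the delay in \eqref{eq:split} and Adam can choose the summand. This is exactly what is needed to parse a unary word with a conjunctive grammar.

A \emph{unary conjunctive grammar} in binary normal form has finitely many nonterminals, a start symbol $A_0$, and finitely many rules of the forms
\[
A\to\mathtt{a}\qquad\text{and}\qquad A\to B_1C_1\,\&\,\cdots\,\&\,B_kC_k\quad(k\ge1).
\]
It defines sets $L(A)$ of positive integers by induction on $n$. We have $1\in L(A)$ iff $A\to\mathtt{a}$ is a rule. For $n\ge2$, we have $n\in L(A)$ iff $A$ has a rule of the second form with $n\in L(B_i)+L(C_i)$ for all $i$. Up to the empty word, every conjunctive grammar can be effectively brought into binary normal form~\cite{Okh01}.

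\begin{thm}[\cite{JO10}]\label{thm:jo}
It is undecidable whether a given unary conjunctive grammar satisfies $L(A_0)\neq\emptyset$.
\end{thm}

\begin{lem}\label{lem:grammar}
Given a unary conjunctive grammar, one can compute a reachability game $\mathcal{G}$ with two clocks and one parameter such that $\Sol(\mathcal{G})=L(A_0)$.
\end{lem}

\begin{proof}
The locations are $\loc{goal}$, the nonterminals, the rules $r$ of the second form, and locations $\loc{cut}_{BC}$, $\loc{ask}_{BC}$, and $\loc{turn}_B$ for each conjunct $BC$. The initial location is $A_0$. The transitions are as follows.
\begin{center}
\begin{tabular}{lllll}
\toprule
Player & Transition & Guard & Reset & Present if\\
\midrule
Eve & $A\to\loc{goal}$ & $x=1\wedge y=p$ & & $A\to\mathtt{a}$ is a rule\\
Eve & $A\to r$ & $x=0$ & & $r$ is a rule for $A$\\
Eve & $r\to\loc{goal}$ & & & \\
Adam & $r\to\loc{cut}_{BC}$ & & & $BC$ is a conjunct of $r$\\
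Eve & $\loc{cut}_{BC}\to\loc{ask}_{BC}$ & $x>0\wedge y<p$ & & \\
Eve & $\loc{ask}_{BC}\to\loc{goal}$ & & & \\
Adam & $\loc{ask}_{BC}\to C$ & & $x$ & \\
Adam & $\loc{ask}_{BC}\to\loc{turn}_B$ & & $y$ & \\
Eve & $\loc{turn}_B\to B$ & $x=p$ & $x$ & \\
\bottomrule
\end{tabular}
\end{center}
The transitions from $r$ and $\loc{ask}_{BC}$ to $\loc{goal}$ allow Eve to force an immediate decision by Adam. This is why no third clock is needed. We show, for all \emph{real} numbers $0\le n\le p$, that Eve wins from $A[n]$ iff $n\in L(A)$. The lemma follows, since the initial configuration is $A_0[p]$.

\begin{description}
\item[Completeness] We use induction on $n\in L(A)$. If $n=1$, Eve moves to $\loc{goal}$ after one time unit. Otherwise, she moves to a rule $r$ that witnesses $n\in L(A)$, and she proposes to go to $\loc{goal}$ with delay $0$. To prevent this, Adam has to move to some $\loc{cut}_{BC}$ with delay $0$. Eve picks $a\in L(B)$ with $n-a\in L(C)$, so that $0<a<n$. She moves to $\loc{ask}_{BC}$ with delay $a$ and again proposes $\loc{goal}$ with delay $0$. By \eqref{eq:split}, Adam's two alternatives lead to $C[n-a]$ or allow Eve to reach $B[a]$. She wins from both by induction.

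\item[Soundness] Let $n\notin L(A)$. Then, Eve cannot take a transition from $A[n]$ to $\loc{goal}$, whatever the delay. If she moves to a rule $r$, Adam moves with delay $0$ to $\loc{cut}_{BC}$ for a conjunct with $n\notin L(B)+L(C)$. If she then moves to $\loc{ask}_{BC}$ after a total delay $a$, we have $0<a<n$. If $n-a\notin L(C)$, Adam moves with delay $0$ to $C[n-a]$. Otherwise, $a\notin L(B)$, and he moves with delay $0$ to $\loc{turn}_B$, which Eve can only leave for $B[a]$. In both cases, the assumption is restored. Thus, the play never visits $\loc{goal}$.\qedhere
\end{description}
\end{proof}

Theorem~\ref{thm:jo} and Lemma~\ref{lem:grammar} prove Theorem~\ref{thm:main}(2). If parameters need not be integers, we can even make one of the two clocks non-parametric.

\begin{cor}\label{cor:rational}
For parameters ranging over the non-negative rationals or reals, non-emptiness of $\Sol$ is undecidable for reachability games with one parametric clock, one non-parametric clock, and one parameter.
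\end{cor}

\begin{proof}
In the game above, replace $x=1$ by $x=\varepsilon\wedge x>0$ for a new parameter $\varepsilon$, and then replace $p$ by the constant $1$. Now only $x$ is parametric. For $\varepsilon=0$, Adam wins by always leaving the locations $r$ and $\loc{ask}_{BC}$ at once. For $\varepsilon>0$, scaling time by $1/\varepsilon$ gives the original game with the real value $p=1/\varepsilon$. So Eve wins iff $1/\varepsilon\in L(A_0)$.
\end{proof}

\section{One Parametric Clock}\label{sec:one}

We return to integer parameters and prove Theorem~\ref{thm:main}(3).

\subsection{Upper Bounds}

A \emph{one-counter game with parameterized tests} has finitely many states, each with an owner and a priority. As in~\cite{BQS19}, its transitions carry an update in $\{+1,0,-1\}$, a zero test, or one of the tests ${<}\,p$, ${=}\,p$, ${>}\,p$ for a parameter $p$. Plays start in an initial state with counter value $0$, and the counter cannot become negative. A player who cannot move loses. Eve wins an infinite play if the largest priority seen infinitely often is even.

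The following proposition carries out the extension suggested in~\cite{BQS19}, and we claim no novelty for its method. The case of a single, universal player is treated in~\cite{PR22}, and parity games on parametric pushdown systems are studied in~\cite{Hil22}. We use two facts about two-way alternating parity automata on infinite words: they can be effectively translated into B\"uchi automata~\cite{Var98}, and their emptiness problem is in $\PSPACE$~\cite{Ser06}.

\begin{prop}\label{prop:ocg}
The set of instantiations under which Eve wins a one-counter game with parameterized tests is effectively semilinear. Its non-emptiness and its universality can be decided in $\PSPACE$.
\end{prop}

\begin{proof}
We treat each order type of the parameters and $0$ separately. Let $0=d_0<\cdots<d_k$ be the distinct values among them. Encode the instantiation by the word
\[
b_0\,a_0^{d_1-d_0-1}\,b_1\,a_1^{d_2-d_1-1}\cdots b_k\,a_k^{\omega}.
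\]
The letter at position $v$ determines which transitions are enabled at counter value $v$. Consider the two-way alternating automaton with the states and priorities of the game. It takes the disjunction over the enabled transitions in Eve's states and their conjunction in Adam's states, and it moves its head according to the update. Its acceptance game is the given game. After adding a check for the shape of the word, we have an automaton of polynomial size that accepts exactly the encodings of the winning instantiations. Hence, non-emptiness is in $\PSPACE$. For universality, we apply this to the dual game, using determinacy.

The prefixes up to $b_k$ of the accepted words form an effectively regular language. Its Parikh image is semilinear, and the parameter values are affine functions of the letter counts.
\end{proof}

\begin{thm}\label{thm:oneupper}
\TCTL{1,*} and \Games{1,*} are in $\EXPSPACE$. For both, $\Sol$ is effectively semilinear.
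\end{thm}

\begin{proof}
The region graph has one counter and exponentially many control states. We simulate a reset by decrementing the counter until a zero test succeeds. Initially and after each simulated step, a deterministic sequence of tests records in the control state how the counter compares with each parameter. By Lemma~\ref{lem:regions}, this information determines the enabled steps. These subroutines terminate, and we give their states the least priority. It now suffices to express both problems as parity games on the region graph with exponentially many additional control states. Proposition~\ref{prop:ocg} then applies to a game of exponential size.

For TCTL, Lemma~\ref{lem:ctl} gives a translation into the modal $\mu$-calculus, of at most exponential size:
\[
\E(\phi\U\psi)=\mu Z.\,\psi\vee(\phi\wedge\Diamond Z),\qquad
\EG\,\phi=\nu Y.\,\mu Z.\,\phi\wedge(\langle\mathsf{tick}\rangle Y\vee\Diamond Z).
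\]
Here, $\Diamond$ ranges over the steps of the region graph. The freeze quantifier becomes a separate, deterministic modality. We take the model-checking parity game of the resulting formula~\cite{EJ91}.

For a timed game, consider first the following rounds. In region $r$, Eve announces $k\ge0$ and some $e\in\Delta_\exists\cup\{\bot\}$ that is enabled in $\suc^k(r)$. Adam accepts, or he picks $k'\le k$ and some $e'\in\Delta_\forall$ that is enabled in $\suc^{k'}(r)$. Fix any configuration in $r$. By Lemma~\ref{lem:regions}, each delay $d$ determines a number $k$, each $k$ arises from some $d$, and the delays $d'\le d$ yield exactly the numbers $k'\le k$. The next region and the observation depend only on these discrete choices. So strategies transfer in both directions.

Next, we let Eve reveal $k$ step by step. In the current region, she either names $e$ or asks to proceed to the time successor. Adam either lets this happen or ends the round with an enabled transition of his own. Eve loses if a round lasts forever. A winning strategy in this game determines a pair $(k,e)$, namely what it does when Adam does not intervene. Conversely, Eve can reveal any given pair step by step. Hence, the winner is unchanged.

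We store the state of the objective automaton, Eve's pending choice, and whether the round has seen a tick. At the end of a round, the priority is that of the objective automaton plus $2$. All other states have priority $1$.
\end{proof}

\subsection{Lower Bounds}

A \emph{countdown game}~\cite{JSL08} has states owned by Eve or Adam, a target state $q_{\mathsf{win}}$, and rules $(q,d,q')$ with a binary weight $d\ge1$. Such a rule leads from $(q,n)$ to $(q',n-d)$ if $d\le n$. The pair $(q_{\mathsf{win}},0)$ is \emph{winning}. Any other pair of Eve is winning if it has a winning successor. Any other pair of Adam is winning if it has a successor and all its successors are winning. Jan\v{c}ar, Osi\v{c}ka, and Sawa~\cite{JOS23} proved that it is $\EXPSPACE$-complete to decide, given a state $q_0$, whether $(q_0,n)$ is winning for some $n$.

\begin{lem}\label{lem:gameshard}
\Games{1,1} is $\EXPSPACE$-hard, even for reachability games with two clocks.
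\end{lem}

\begin{proof}
The locations are $\loc{goal}$, $\loc{sink}$, and the states of the countdown game, with $q_0$ initial. A rule $(q,d,q')$ becomes a transition of the owner of $q$ that has the guard $x=d\wedge y\le p$ and resets $x$. Eve can move from $q_{\mathsf{win}}$ to $\loc{goal}$ if $x=0\wedge y=p$. Let $q$ be a state of Adam with at least one rule, and let $d_{\min}$ and $d_{\max}$ be the least and the largest weight of its rules. Eve can move from $q$ to $\loc{goal}$ if $x=d_{\max}$, and Adam can move to $\loc{sink}$ if $x\le d_{\min}\wedge y>p$. Only $y$ is parametric.

We show by induction on $n\le p$ that Eve wins from $q[n]$ iff $(q,n)$ is winning. From $q_{\mathsf{win}}[0]$, she wins with delay $0$. The claim is also clear for Eve's states and for states without rules. In the remaining case, Eve can leave $q$ only at $x=d_{\max}$. Adam can preempt her by any rule of weight at most $n$, and he can reach $\loc{sink}$ iff $n<d_{\min}$. This matches the definition of a winning pair. As the game starts in $q_0[p]$, the lemma follows.
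\end{proof}

For TCTL, we adapt the serializability argument of~\cite{GHOW10,GL13,GH21}. In~\cite{GH21}, a second parametric clock is used to read residues of a number without losing it. We use a nested modality instead. The proof relies on three known facts.
\begin{itemize}
\item For each $L\in\EXPSPACE$, there are a polynomial $s$, a regular language $R\subseteq\{0,1\}^*$, and a logspace computable $\{0,1\}$-valued function $f$ such that $w\in L$ iff
\[
f(w,0)\,f(w,1)\cdots f(w,2^m-1)\in R .
\]
Here, $m=2^{s(|w|)}$, and the second argument is written with $m$ bits~\cite[Theorem~2]{GHOW10}.
\item Let $\Pi$ be the product of the first $m$ primes. The binary representation of $B\bmod\Pi$ is computable in logarithmic space from the residues of $B$ modulo these primes~\cite{CDL01}.
\item A nondeterministic Turing machine with polynomial space can be simulated by a non-parametric timed automaton of polynomial size, with a fixed integer duration for each step~\cite{AD94}.
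\end{itemize}

\begin{lem}\label{lem:tctlhard}
\TCTL{1,1} is $\EXPSPACE$-hard.
\end{lem}

\begin{proof}
Fix $L$ and $w$ as above, and note that $2^m\le\Pi$. We describe a machine that works in phases. In each phase, it may query the residues of a number $B$, which decreases by one from phase to phase. In the first phase, it checks that $B\bmod\Pi=2^m-1$. In every phase, it feeds $f(w,B\bmod\Pi)$ to a finite automaton for the reversal of $R$. When $B\bmod\Pi=0$, it stops, and it accepts iff this automaton does. By the first two facts, and by recomputing input bits on demand, space polynomial in $|w|$ suffices. To make a query, the machine writes down a prime $q$ and a guessed residue $r<q$.

We simulate the machine by a timed automaton with an accepting location $\loc{acc}$. A non-parametric clock makes each phase last exactly $T$ time units. We choose $T$ exponential and large enough for one phase with correct guesses together with the verification work described next.

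At each query, the automaton visits a location $\loc{ask}$, which can only be left without delay. It then either resumes the simulation or enters a separate verification part, from which $\loc{acc}$ is unreachable. There, it lets the current phase end, and it decrements $r$ modulo $q$ once in every later phase. At the end of a phase, including the current one, it may move to a location $\loc{ok}$ if $r=0$ and $y=p$. The clock $y$ is never reset, and it is the only parametric clock. Let $\mathit{ver}$ be the disjunction of the locations of the verification part, and put
\[
\phi=\E\Bigl(\bigl(\loc{ask}\to\E((\loc{ask}\vee\mathit{ver})\U\loc{ok})\bigr)\U\loc{acc}\Bigr).
\]

If the inner formula holds at a query in phase $i\ge1$, then $B=p/T-i$ is a natural number with $B\equiv r\pmod q$. So a run that witnesses $\phi$ describes an accepting computation with correct guesses, and $w\in L$. Conversely, if $w\in L$, then the run with correct guesses witnesses $\phi$ for $p=2^mT$.
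\end{proof}

Theorem~\ref{thm:oneupper} and Lemmas~\ref{lem:gameshard} and~\ref{lem:tctlhard} complete the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Together with the known undecidability results for reachability, our theorems give the decidability status and the exact complexity of TCTL model checking and of timed games for all positive numbers of parametric clocks and integer parameters. Games are decidable precisely with one parametric clock. TCTL is decidable in the same cases as reachability, but the second parametric clock makes it non-elementary.

Some finer questions remain. Our $\TOWER$ lower bound needs formulas of growing nesting depth, and we do not know the exact complexity for each fixed depth. We have also left open TCTL with rational parameters. Corollary~\ref{cor:rational} shows that the border for games moves in that setting. Finally, it would be interesting to find natural classes of two-clock games whose winning regions are regular families, so that the method of Section~\ref{sec:tctl} applies to them.

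\begin{thebibliography}{AFHMS03}

\bibitem[ACD93]{ACD93} R.~Alur, C.~Courcoubetis, and D.~L. Dill. Model-checking in dense real-time. \emph{Inf. Comput.}, 104(1), 1993.

\bibitem[AD94]{AD94} R.~Alur and D.~L. Dill. A theory of timed automata. \emph{Theor. Comput. Sci.}, 126(2), 1994.

\bibitem[AFHMS03]{AFHMS03} L.~de Alfaro, M.~Faella, T.~A. Henzinger, R.~Majumdar, and M.~Stoelinga. The element of surprise in timed games. In \emph{CONCUR}, 2003.

\bibitem[AHV93]{AHV93} R.~Alur, T.~A. Henzinger, and M.~Y. Vardi. Parametric real-time reasoning. In \emph{STOC}, 1993.

\bibitem[And19]{And19} \'E.~Andr\'e. What's decidable about parametric timed automata? \emph{Int. J. Softw. Tools Technol. Transf.}, 21(2), 2019.

\bibitem[BBLS15]{BBLS15} N.~Bene\v{s}, P.~Bezd\v{e}k, K.~G. Larsen, and J.~Srba. Language emptiness of continuous-time parametric timed automata. In \emph{ICALP}, 2015.

\bibitem[BO17]{BO17} D.~Bundala and J.~Ouaknine. On parametric timed automata and one-counter machines. \emph{Inf. Comput.}, 253, 2017.

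\bibitem[BQS19]{BQS19} B.~Bollig, K.~Quaas, and A.~Sangnier. The complexity of flat freeze LTL. \emph{Log. Methods Comput. Sci.}, 15(3), 2019.

\bibitem[BR07]{BR07} V.~Bruy\`ere and J.-F. Raskin. Real-time model-checking: Parameters everywhere. \emph{Log. Methods Comput. Sci.}, 3(1), 2007.

\bibitem[CDFLL05]{CDFLL05} F.~Cassez, A.~David, E.~Fleury, K.~G. Larsen, and D.~Lime. Efficient on-the-fly algorithms for the analysis of timed games. In \emph{CONCUR}, 2005.

\bibitem[CDL01]{CDL01} A.~Chiu, G.~Davida, and B.~Litow. Division in logspace-uniform $\mathrm{NC}^1$. \emph{RAIRO Theor. Inform. Appl.}, 35(3), 2001.

\bibitem[DFPP24]{DFPP24} M.~B. Dahlsen-Jensen, B.~Fievet, L.~Petrucci, and J.~van de Pol. On-the-fly algorithm for reachability in parametric timed games. In \emph{TACAS}, 2024.

\bibitem[EJ91]{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS}, 1991.

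\bibitem[Far09]{Far09} B.~Farhi. An identity involving the least common multiple of binomial coefficients and its application. \emph{Amer. Math. Monthly}, 116(9), 2009.

\bibitem[GH21]{GH21} S.~G\"oller and M.~Hilaire. Reachability in two-parametric timed automata with one parameter is EXPSPACE-complete. In \emph{STACS}, 2021. Full version: arXiv:2011.07091.

\bibitem[GHOW10]{GHOW10} S.~G\"oller, C.~Haase, J.~Ouaknine, and J.~Worrell. Model checking succinct and parametric one-counter automata. In \emph{ICALP}, 2010.

\bibitem[GL13]{GL13} S.~G\"oller and M.~Lohrey. Branching-time model checking of one-counter processes and timed automata. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem[Hil22]{Hil22} M.~Hilaire. \emph{Parity games and reachability in infinite-state systems with parameters}. PhD thesis, Universit\'e Paris-Saclay, 2022.

\bibitem[HNSY94]{HNSY94} T.~A. Henzinger, X.~Nicollin, J.~Sifakis, and S.~Yovine. Symbolic model checking for real-time systems. \emph{Inf. Comput.}, 111(2), 1994.

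\bibitem[HOW16]{HOW16} C.~Haase, J.~Ouaknine, and J.~Worrell. Relating reachability problems in timed and counter automata. \emph{Fundam. Inform.}, 143(3--4), 2016.

\bibitem[JLR19]{JLR19} A.~Jovanovi\'c, D.~Lime, and O.~H. Roux. A game approach to the parametric control of real-time systems. \emph{Int. J. Control}, 92(9), 2019.

\bibitem[JO10]{JO10} A.~Je\.z and A.~Okhotin. Conjunctive grammars over a unary alphabet: Undecidability and unbounded growth. \emph{Theory Comput. Syst.}, 46(1):27--58, 2010.

\bibitem[JOS23]{JOS23} P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa. Countdown games, and simulation on (succinct) one-counter nets. \emph{Log. Methods Comput. Sci.}, 19(1), 2023.

\bibitem[JSL08]{JSL08} M.~Jurdzi\'nski, J.~Sproston, and F.~Laroussinie. Model checking probabilistic timed automata with one or two clocks. \emph{Log. Methods Comput. Sci.}, 4(3), 2008.

\bibitem[Min67]{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

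\bibitem[MPS95]{MPS95} O.~Maler, A.~Pnueli, and J.~Sifakis. On the synthesis of discrete controllers for timed systems. In \emph{STACS}, 1995.

\bibitem[Okh01]{Okh01} A.~Okhotin. Conjunctive grammars. \emph{J. Autom. Lang. Comb.}, 6(4), 2001.

\bibitem[PR22]{PR22} G.~A. P\'erez and R.~Raha. Revisiting parameter synthesis for one-counter automata. In \emph{CSL}, 2022.

\bibitem[Qua14]{Qua14} K.~Quaas. MTL-model checking of one-clock parametric timed automata is undecidable. In \emph{SynCoP}, 2014.

\bibitem[Sch16]{Sch16} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.

\bibitem[Ser06]{Ser06} O.~Serre. Parity games played on transition graphs of one-counter processes. In \emph{FoSSaCS}, 2006.

\bibitem[Tho97]{Tho97} W.~Thomas. Languages, automata, and logic. In \emph{Handbook of Formal Languages}, volume~3. Springer, 1997.

\bibitem[TW26]{TW26} H.~Tan and X.~Wang. Discrete-time reachability in parametric timed automata is undecidable with two clocks and two parameters. arXiv:2612.39773, 2026.

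\bibitem[Var98]{Var98} M.~Y. Vardi. Reasoning about the past with two-way automata. In \emph{ICALP}, 1998.

\end{thebibliography}

\end{document}
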